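# Non-universal energy spectra of the random mixed-field Ising chain in the thermodynamic limit: a diverging Thouless time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of the random antiferromagnetic Ising chain in mixed fields, with up to 15 spins, has revealed non-universal level statistics at intermediate energies. We prove that, as the length $L$ grows, universality fails at every fixed energy scale and every disorder strength. The connected spectral form factor exceeds $\exp(L/T^a)$ somewhere in each late time interval $[T,2T]$, for $T$ up to a power of $L$. The Thouless time therefore grows at least as a power of $L$. For $T$ up to a power of $\ln L$, a similar enhancement holds at the band center and in the unfolded number variance. Finally, the fluctuations left after removing any fixed number of singular value decomposition modes exceed the Poisson value by an exponentially large factor.

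## I. Introduction

Much of what is known about the metallic side of many-body localization comes from the spectra of short spin chains [1]. Neighboring levels follow random matrix theory, while correlations over distances larger than the Thouless energy $E_{Th}=1/t_{Th}$ do not.

Berkovits [2] studied these larger scales in the Imbrie model [3], using the singular value decomposition (SVD) of an ensemble of spectra. The squared singular values followed $\lambda_k\sim k^{-\alpha}$ at intermediate $k$, with a super-Poissonian exponent drifting from $2.2$ at $L=12$ to $2.65$ at $L=15$. He suggested that $E_{Th}$ is a fixed fraction of the band width and left the large-$L$ limit open. Related behavior has been seen in the Heisenberg chain [4]. In the Sachdev-Ye-Kitaev model it has been traced to smooth sample to sample fluctuations [5,6].

Does the non-universal regime survive in a long chain? Could a better unfolding remove it?

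There are good reasons to expect it to survive. A growing Thouless time is seen numerically [7] and has been derived for Floquet circuits with infinite local dimension [8]. For Hamiltonians, an enhanced form factor follows from an effective hydrodynamic theory [9] and from the solution of Chalker and Hahn at large local dimension [10]. Proofs of a random matrix ramp at finite local dimension rely on special structure: dual unitarity [11], or Ippoliti's embedding of such a circuit in one sector of a clock Hamiltonian, where $t_{Th}\propto L$ [12]. We know of no earlier proof of the exponential enhancement at arbitrarily late times in a non-integrable spin-1/2 Hamiltonian.

Here we give one, with no assumption on transport or ergodicity. The form factor is a boundary value of the partition function at complex temperature, a viewpoint also taken in Ref. [13]. We control this function at low temperature and carry a lower bound to real times by subharmonicity, in the spirit of Herman's bound on Lyapunov exponents [14].

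Section II gives the model and the results. Sections III and IV treat low temperatures, and Sec. V passes to real times. The band center is treated in Sec. VI and the scree plot in Sec. VII. The implications are discussed in Sec. VIII.

## II. Imbrie Model

The Hamiltonian of Ref. [2] is

$$H=\sum_{i=1}^L h_iS^z_i+\sum_{i=1}^L S^x_i+\sum_{i=1}^{L-1}J_iS^z_iS^z_{i+1},\tag{1}$$

where we take $S=\sigma/2$. The couplings are independent and uniform, with $h_i\in[-W/2,W/2]$ and $J_i\in[0.8,1.2]$. Any $W\ge0$ is allowed. Positive constants $c,C$ depend only on $W$ and may change from line to line.

We write $\langle\dots\rangle$ for the disorder average, $\|f\|=\langle|f|^2\rangle^{1/2}$, and $\mathrm{Var}f=\|f-\langle f\rangle\|^2$. With $Z(z)=\mathrm{Tr}\,e^{-zH}$, the connected form factor and its band-center version are

$$K(t)=\mathrm{Var}\,Z(it),\qquad K_w(t)=\mathrm{Var}\,\mathrm{Tr}\,e^{-itH-H^2/2w^2}.$$

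Let $n(x,\epsilon)$ count the levels in a window of width $\epsilon$ centered at $x$. We unfold at resolution $1/T$ by subtracting the ensemble mean and a smooth density:

$$\delta n=n-\langle n\rangle-\int_{x-\epsilon/2}^{x+\epsilon/2}\nu(y)\,dy,\qquad \nu(y)=\int_{|s|\le T/2}e^{isy}d\mu(s).$$

The real function $\nu$ may be chosen freely for each sample, provided $\mu$ has total variation at most $e^L$. The number variance $\Sigma^2(\epsilon)$ is $\langle\delta n^2\rangle$ averaged over $x$ with a centered Gaussian weight of variance $w^2$.

Random matrix theory gives form factors $O(Lt)$ and a number variance $O(L)$. In contrast, there are constants $a,T_0$, depending only on $W$, for which the following hold.

**Result 1.** If $T_0\le T\le L^{1/(2a)}$, then for some $t\in[T,2T]$

$$K(t)\ge\exp(L/T^a).\tag{2}$$

**Result 2.** Let $L$ be even, $T_0\le T\le(\ln L)^{1/(2a)}$, and $L/T\le w^2\le L$. Then for some $t\in[T,2T]$, and for every unfolding as above and every $0<\epsilon\le1/T$,

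$$K_w(t)\ge\exp\frac{L}{2T^a},\qquad \Sigma^2(\epsilon)\ge\epsilon^2\exp\frac{L}{4T^a}.\tag{3}$$

**Result 3.** Arrange the middle $P=2^{L-1}$ levels of $M$ samples in an $M\times P$ matrix, with squared singular values $\lambda_1\ge\lambda_2\ge\dots$. For each fixed $m\ge1$ there is $c_m>0$ such that, for all large $L$, almost surely

$$\lim_{M\to\infty}\frac1{MP}\sum_{k>m}\lambda_k\ge c_mL^{-2(m+1)^2}.\tag{4}$$

For independent levels with a Gaussian density of the same width, the left side of Eq. (4) is $O(L2^{-L})$.

## III. Low Temperatures

Let $I$ be an open segment or a long even ring, with bonds anywhere in $[0,1.2]$. Spin rotations make the bonds ferromagnetic and the off-diagonal matrix elements non-positive. By the Perron-Frobenius theorem the ground state is unique. Denote its energy by $E_I$ and the excitation energies by $\omega_1\le\omega_2\le\dots$, and set

$$\tilde Z_I(z)=e^{zE_I}Z_I(z)=1+\sum_je^{-z\omega_j},\qquad g_I=\ln|\tilde Z_I|.$$

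All bounds in this section hold for every realization.

### A. Real temperatures

The Trotter formula represents the chain as a limit of classical ferromagnets in fields of arbitrary sign. We use two known results.

1. In an Ising ferromagnet with arbitrary fields, the connected two-spin correlation is at most the two-spin correlation at zero field (Ref. [15], Corollary 1.3). Reference [16] also applies this to quantum spins.
2. At zero longitudinal field and uniform $J<2$, the ground-state two-spin correlation of the infinite chain decays exponentially in space and imaginary time. The space-time model obeys the Simon-Lieb inequality [17].

Iterating the Simon-Lieb inequality with one large fixed box extends the decay to all rings and inverse temperatures $\beta$ larger than that box. Griffiths' inequality extends it to weaker bonds and to open segments.

The functions $\sigma_i+\sigma_{i+1}\pm\sigma_i\sigma_{i+1}$ are increasing. The FKG inequality therefore bounds connected bond correlations, in absolute value, by sums of connected spin correlations. Thus, if $O$ and $O'$ are $\sigma^z$ or $\sigma^z\sigma^z$ terms at distance $d$, their connected thermal correlation satisfies

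$$\big|[O(\tau);O']_\beta\big|\le Ce^{-cd-c\min(\tau,\beta-\tau)}\qquad(\beta\ge C).\tag{5}$$

For two bonds $J,J'$ at distance $d$, this gives $|\partial_J\partial_{J'}\ln Z|\le C\beta e^{-cd}$. Integrate over both bonds. Dividing by $\beta$ and letting $\beta\to\infty$ gives the corresponding bound for $E_I$. Hence, at $z=\beta$,

$$|g(J,J')-g(0,J')-g(J,0)+g(0,0)|\le C\beta e^{-cd}.\tag{6}$$

We also need

$$0\le g_I(\beta)\le C|I|e^{-c\beta}\qquad(\beta\ge0).\tag{7}$$

To prove it, consider $H_y=\sum S^x_i+yV$ for $0\le y\le1$, where $V$ is the diagonal part of $H$. Apply the Cauchy-Schwarz inequality to the scalar product $\mathrm{Tr}(\rho^{1/2}O^\dagger\rho^{1/2}O')$, with $\rho$ the Gibbs state. This gives

$$|\partial_\beta[V]_\beta|^2\le[V(\beta/2);V]_\beta\,[H_y;H_y]_\beta .$$

The first factor is at most $C|I|e^{-c\beta}$ by Eq. (5). The second is $-\partial_\beta[H_y]_\beta$, whose integral over $\beta$ is at most $C|I|$. Integrating from $\beta$ to infinity and using Cauchy-Schwarz again yields

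$$|\partial_yg_I|=\beta\,\big|[V]_\infty-[V]_\beta\big|\le C|I|e^{-c\beta}.$$

At $y=0$ we have $g_I=|I|\ln(1+e^{-\beta})$, so Eq. (7) follows for $\beta\ge C$. For smaller $\beta$ it follows from $g_I\le|I|\ln2$.

### B. Complex temperatures

Let $T$ be large and $\ell=\lceil T^2\rceil$. By Eq. (7) we can choose $B=C\ln T$ so that

$$|\tilde Z_I(z)-1|\le\exp(|I|T^{-10})-1\qquad(\mathrm{Re}\,z\ge B).\tag{8}$$

We work in the rectangle $\Omega=\{2B\le\mathrm{Re}\,z\le T,\ |\mathrm{Im}\,z|\le2T\}$.

Define the linked cluster terms

$$\Phi_{[i,j]}=g_{[i,j]}-g_{[i+1,j]}-g_{[i,j-1]}+g_{[i+1,j-1]},$$

with $g=0$ for empty segments. Then $g_I$ is the sum of $\Phi_{I'}$ over all subsegments $I'\subseteq I$. For $|I|\le\ell$, Eq. (8) gives $|\Phi_I|\le C\ell T^{-10}$. We claim that no $\tilde Z_I$ vanishes in $\Omega$, and that there

$$|\Phi_I(z)|\le e^{-c|I|/T}\qquad(|I|>\ell).\tag{9}$$

For $I=[i,j]$ consider the entire function

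$$D_I=\tilde Z_{[i,j]}\tilde Z_{[i+1,j-1]}-\tilde Z_{[i+1,j]}\tilde Z_{[i,j-1]}.$$

For $\mathrm{Re}\,z\ge B$ it is bounded by $2\exp(2|I|T^{-10})$. On the real axis this bound gains a factor $C\beta e^{-c|I|}$, by Eq. (6) for the two end bonds. Equation (A1) of the appendix then gives, for some $c_1>0$,

$$|D_I|\le CT\exp\big(2|I|T^{-10}-c_1|I|/T\big)\quad\text{in }\Omega.$$

Suppose the claim holds, with $c=c_1/2$, for all segments $I'$ shorter than $I$. Summing their cluster terms gives $|g_{I'}|\le|I'|T^{-2}$. Since $|I|>T^2$,

$$\frac{|D_I|}{|\tilde Z_{[i+1,j]}\tilde Z_{[i,j-1]}|}\le CTe^{4|I|/T^2-c_1|I|/T}\le\tfrac12e^{-c_1|I|/(2T)}.$$

This proves the claim for $I$ and completes the induction.

Now divide the chain into an odd number $N_b$ of blocks $A_j$ of length $\ell$, leaving fewer than $2\ell$ sites. Each block carries its own couplings and the bond to its right, so the blocks are independent and identically distributed. For adjacent blocks put

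$$u(A,A')=g_{AA'}-g_{A'}.$$

This is the sum of the cluster terms in $AA'$ that start in $A$. By Eqs. (8) and (9),

$$\Big|g_{[1,L]}-\sum_{j<N_b}u(A_j,A_{j+1})\Big|\le1+Le^{-cT}\quad\text{in }\Omega.\tag{10}$$

The same function describes the ring $\mathcal R$ obtained by joining $A$ and $A'$ at both ends. The logarithm of $\tilde Z_{\mathcal R}\tilde Z_A\tilde Z_{A'}/(\tilde Z_{AA'}\tilde Z_{A'A})$ is analytic and bounded by one for $\mathrm{Re}\,z\ge B$. On the real axis it is at most $C\beta e^{-c\ell}$ in modulus, by Eq. (6). Equation (A1) gives

$$|g_{\mathcal R}-u(A,A')-u(A',A)|\le e^{-cT}\quad\text{in }\Omega.\tag{11}$$

## IV. Sample to Sample Fluctuations

We now show that the sum in Eq. (10) has an extensive effect. The danger is that it telescopes to boundary terms. The ring, which has no boundary, excludes this.

The gap of $\mathcal R$ satisfies $c\le\omega_1\le C$. The lower bound follows from Eq. (7). The upper bound holds because deleting all terms that involve one spin is a bounded perturbation that makes the ground state degenerate.

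Consider

$$f(z)=-e^{z\omega_1}\tilde Z'_{\mathcal R}(z)=\sum_j\omega_je^{-z(\omega_j-\omega_1)}.$$

For $\mathrm{Re}\,z\ge4B$ we have $|f|\le e^{4B\omega_1}(\tilde Z_{\mathcal R}(B)-1)\le T^C$. On the real axis $f\ge\omega_1\ge c$.

In this half-plane, the boundary segment $4B+i[1.4T,1.6T]$ has a fixed positive harmonic measure as seen from $4B+T$. Since $\ln|f|$ is subharmonic, $|f|\ge T^{-C}$ somewhere on that segment. At that point $|\nabla g_{\mathcal R}|=|\tilde Z'_{\mathcal R}/\tilde Z_{\mathcal R}|\ge T^{-C}$.

The gradient of a harmonic function is bounded by a constant times its $L^2$ norm on the surrounding unit disc. So, in every realization, the integral of $g_{\mathcal R}^2$ over the unit neighborhood of the segment is at least $T^{-C}$. Average over disorder and use Eq. (11). There are then a constant $p$ and a non-random point $z_1$ in that neighborhood at which

$$\|u(A,A')+u(A',A)\|^2\ge T^{-p}.\tag{12}$$

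Make the orthogonal decomposition

$$u=\bar u+u_1(A)+u_2(A')+u_{12}(A,A'),$$

where $\bar u=\langle u\rangle$ and the other terms have zero mean in each argument. Put $v=\|u_1+u_2\|^2+2\|u_{12}\|^2$, with $u_1$ and $u_2$ evaluated on the same block. The left side of Eq. (12) is at most $4\bar u^2+2v$, so

$$4\bar u(z_1)^2+2v(z_1)\ge T^{-p}.\tag{13}$$

Next fix the odd blocks. For even $j$, the variables $U_j=u(A_{j-1},A_j)+u(A_j,A_{j+1})$ are then independent and bounded by one. Their conditional variances have mean $v$. Any variable with $|U|\le1$ obeys $\ln\langle e^{2U}\rangle\ge2\langle U\rangle+2c_0\mathrm{Var}\,U$, with an absolute constant $c_0>0$. Applying this to each $U_j$, and Jensen's inequality to the odd blocks, gives

$$\ln\Big\langle\exp\Big(2\sum_{j<N_b}u(A_j,A_{j+1})\Big)\Big\rangle\ge(N_b-1)(2\bar u+c_0v).\tag{14}$$

It remains to rule out a negative $\bar u$ that cancels the variance. Set $\eta=T^{-p-1}$. By Eq. (7) there is $B_1=C\ln T\ge5B$ such that $|\bar u|\le\eta$ on $\mathrm{Re}\,z=B_1$. Suppose that $2\bar u+c_0v\le\eta$ throughout the rectangle

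$$2B\le\mathrm{Re}\,z\le B_1+B,\qquad1.3T\le\mathrm{Im}\,z\le1.7T.$$

Then $\eta-2\bar u$ is harmonic and non-negative there, and is at most $3\eta$ on $\mathrm{Re}\,z=B_1$. A bounded number of discs of radius $B$ connects that line to $z_1$. Harnack's inequality gives $|\bar u(z_1)|\le C\eta$, and hence $v(z_1)\le C\eta$. For large $T$ this contradicts Eq. (13).

The rectangle therefore contains a point $z_0=\beta_0+it_0$ at which $2\bar u+c_0v>\eta$. With $b=p+4$, Eqs. (10) and (14) give

$$\ln\|\tilde Z_{[1,L]}(z_0)\|\ge LT^{-b}\qquad(L\ge T^b).\tag{15}$$

## V. Spectral Form Factor

We must move from $z_0$ to the imaginary axis and subtract the disconnected part. Both are achieved by letting one bond depend on $z$. Set $a=b+1$ and assume $L\ge T^{2a}$.

Let $\xi=(h_1,h_2,J_1)$ and $Z^c=Z-\langle Z\rangle_\xi$, where only $\xi$ is averaged. Then $K(t)\ge\|Z^c(it)\|^2$. For complex $J$ define

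$$G(z,J)=e^{zE_{[3,L]}}\,Z^c(z)\big|_{J_2=J}.$$

The inequality $|\mathrm{Tr}\,e^O|\le\mathrm{Tr}\,e^{(O+O^\dagger)/2}$ and Eq. (7) give, for $\mathrm{Re}\,z\ge0$,

$$\ln\|G(z,J)\|\le C(1+|z|)(1+|J|)+CLe^{-c\,\mathrm{Re}\,z}.\tag{16}$$

At $J=0$ the first two spins decouple, so $\|G(z,0)\|=\|Z^c_{[1,2]}\|\,\|\tilde Z_{[3,L]}\|$.

The energy $E_{[1,2]}$ is negative. It is not constant on the support of $\xi$, since it is real-analytic and unbounded as a function of $J_1\in\mathbb R$. Moreover, $|Z_{[1,2]}(z_0)|$ is within a factor of two of $e^{-\beta_0E_{[1,2]}}$. Hence the variance of $Z_{[1,2]}(z_0)$ exceeds one for large $T$, and Eq. (15) gives

$$\ln\|G(z_0,0)\|\ge(L-2)T^{-b}.$$

Now choose

$$J(z)=1-0.2\cosh[\gamma(z-it_0)],\qquad\cosh(\gamma\beta_0)=5.$$

This function vanishes at $z_0$, but on the imaginary axis it stays in the physical interval $[0.8,1.2]$.

The function $\varphi(z)=\ln\|G(z,J(z))\|$ is subharmonic. Consider it on the rectangle $0\le\mathrm{Re}\,z\le B_2$, $T\le\mathrm{Im}\,z\le2T$, where $B_2>\beta_0$ is a sufficiently large multiple of $\ln T$. There $|J(z)|\le C$, because $B_2/\beta_0\le C$.

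By Eq. (16), $\varphi\le CT+LT^{-b-1}$ on the right side. On the two horizontal sides $\varphi\le CL$, and their harmonic measure from $z_0$ is at most $Ce^{-cT/\ln T}$. Therefore

$$(L-2)T^{-b}\le\max_{T\le t\le2T}\max\{\varphi(it),0\}+CT+2LT^{-b-1}.$$

It follows that $\|G(it,J)\|\ge\exp(LT^{-b}/2)$ for some $t\in[T,2T]$ and some $J\in[0.8,1.2]$.

Finally, apply Eq. (A2) with $J=1+0.2x$, $R=10$ and $\Lambda=CL$. Replacing this value of $J$ by the root mean square over $J_2$ costs only a factor $CL$. Since $LT^{-b}\ge\sqrt L$,

$$\|Z^c(it)\|^2\ge\exp(L/T^a).\tag{17}$$

This proves Result 1.

## VI. Number Variance at the Band Center

Equation (17) does not say which energies carry the fluctuations. To reach the center we cut the chain in half, use the symmetry of the ensemble under $H\to-H$, and then restore the cut bond.

Take the time $t$ given by Eq. (17) for length $L/2$. For $0\le\epsilon\le1/T$ set

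$$Y_\epsilon=\int q(s)Z(is)\,ds,\qquad q(s)=\frac w{\sqrt{2\pi}}e^{-w^2(s-t)^2/2}\,\frac{\sin(s\epsilon/2)}{s\epsilon/2}.$$

Then $K_w(t)=\mathrm{Var}\,Y_0$, and

$$\epsilon Y_\epsilon=\int e^{-itx-x^2/2w^2}n(x,\epsilon)\,dx.\tag{18}$$

Subtract from $Y_\epsilon$ its average over $\xi$. Repeat this operation for the mirror-image variables at the right end. Call the result $F(J)$, where $J$ is the value of the middle bond. The operation is an orthogonal projection that annihilates constants. So $\mathrm{Var}\,Y_\epsilon$ is at least the mean of $\|F(J)\|^2$ over $J\in[0.8,1.2]$.

At $J=0$ the halves are independent and, after reflection, identically distributed. Hence

$$\|F(0)\|^2=\iint q(s)q(s')\,\mathcal C(s,s')^2\,ds\,ds',\qquad \mathcal C(s,s')=\big\langle Z^c_{[1,L/2]}(is)\,Z^c_{[1,L/2]}(-is')\big\rangle.$$

The kernel $\mathcal C$ is real. Indeed, conjugation by $\sigma^y$ on odd sites and $\sigma^z$ on even sites maps $H(h)$ to $-H(h')$, where $h'$ has its even fields reversed. The map $h\to h'$ preserves the distribution, commutes with the $\xi$ average, and turns $Z(is)$ into its complex conjugate. Thus $\mathcal C^2\ge0$.

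The weight $q$ is negative only for $|s|\ge2\pi T$, where its total mass is at most $2e^{-8LT}$. Since $\mathcal C^2\le4^L$, this region changes the integral by less than one.

On the square $|s-t|,|s'-t|\le1/w$ we have $q(s)q(s')\ge cw^2$. Apply Eq. (A2) in each variable, with $R=10$ and $\Lambda=CL$. It bounds the root mean square of $\mathcal C$ on this square in terms of $\mathcal C(t,t)$. Equation (17) then gives

$$\|F(0)\|\ge cL^{-2}\exp\frac L{2T^a}.$$

To restore the bond, note that $|Z(is)|\le2^Le^{|s||J|/4}$ for complex $J$. Therefore $\|F(1+0.2x)\|\le e^{CL}$ for $|x|\le\sqrt L$. Apply Eq. (A2) at $x=-5$, with $R=\sqrt L$ and hence $N=O(L/\ln L)$. Since $T^a\le\sqrt{\ln L}$,

$$\mathrm{Var}\,Y_\epsilon\ge\exp\Big(\frac L{T^a}-\frac{CL}{\ln L}\Big)\ge\exp\frac L{2T^a}.$$

At $\epsilon=0$ this is the first bound in Eq. (3).

The subtracted density $\nu$ changes the integral in Eq. (18) by at most $\epsilon e^L\sqrt{2\pi}\,w\,e^{-w^2T^2/8}\le\epsilon$. The Cauchy-Schwarz inequality in $x$ gives

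$$2\pi w^2\,\Sigma^2(\epsilon)\ge\epsilon^2\big(\sqrt{\mathrm{Var}\,Y_\epsilon}-1\big)^2,$$

which completes the proof of Result 2.

## VII. Singular Value Decomposition Scree Plot

The argument here is independent of the preceding ones. It uses the familiar description of smooth density fluctuations by Hermite modes [5]. Constants may now depend on $m$.

Let $X$ be the vector of the middle $P$ levels, with norm $|X|^2=P^{-1}\sum_jX_j^2$. By the law of large numbers and the variational principle, the limit in Eq. (4) equals the minimum of $\langle\mathrm{dist}(X,\mathcal V)^2\rangle$ over $m$-dimensional subspaces $\mathcal V$.

Put $r=m+1$ and $N=2r^2$. Fix all couplings except $\mathbf J=(J_1,\dots,J_r)$. Write $\mathrm{tr}=2^{-L}\mathrm{Tr}$, and let $\Gamma^2$ be $\mathrm{tr}H^2$ at $\mathbf J=(1,\dots,1)$. Then $cL\le\Gamma^2\le CL$.

We use the high-temperature cluster expansion [18]. In a disc of $L$-independent radius, $\ln\mathrm{tr}\,e^{sH}=\sum_j\kappa_js^j/j!$ is analytic, is $O(L)$, and changes by $O(1)$ when $\mathbf J$ changes. In particular, the spectral distribution of $H/\Gamma$ tends to a standard Gaussian, uniformly in the couplings. Its quartiles tend to $\pm0.674\dots$, so for large $L$ all levels in $[-\Gamma/2,\Gamma/2]$ belong to the middle half.

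*The middle levels determine the cumulants.* For two values $\mathbf J,\mathbf J'$, write $\mathrm{tr}\,e^{sH'}/\mathrm{tr}\,e^{sH}=1+\sum_jd_js^j$. For all imaginary $s$,

$$\mathrm{tr}\,e^{sH'}=\Big(1+\sum_{j=1}^Nd_js^j\Big)\mathrm{tr}\,e^{sH}+O(|s|^{N+1}).$$

For small $s$ this is Taylor's theorem. Otherwise it holds because both traces are bounded by one. Fourier transformation gives, for smooth compactly supported $f$,

$$\mathrm{tr}f(H'/\Gamma)-\mathrm{tr}f(H/\Gamma)=\sum_{j=1}^Nd_j\Gamma^{-j}\,\mathrm{tr}f^{(j)}(H/\Gamma)+O(\Gamma^{-N-1}).\tag{19}$$

Choose $f_1,\dots,f_N$ supported in $(-\frac12,\frac12)$ and dual to the Hermite polynomials $He_1,\dots,He_N$ under the Gaussian measure. Integration by parts shows that the matrix $\mathrm{tr}f_i^{(j)}(H/\Gamma)$ tends to the identity. For these functions the left side of Eq. (19) is at most $C|X-X'|/\Gamma$.

Thus $|X-X'|\le4\Gamma^{-N}$ implies $|d_j|\le C\Gamma^{j-N-1}$. It follows that $|\kappa_j-\kappa_j'|\le C\Gamma^{2r-N-1}$ for $j\le2r$.

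*The cumulants determine the bonds locally.* The map $\mathbf J\mapsto(\kappa_2,\kappa_4,\dots,\kappa_{2r})$ is polynomial, and its non-constant coefficients are uniformly bounded. Its top-degree terms come from $\sum_i\ln\cosh(sJ_i/4)$, whose Taylor coefficients of positive even order are all nonzero.

The top-degree part of the Jacobian is therefore a fixed nonzero multiple of $\det(J_i^{2j-1})$. Consequently the Jacobian has modulus at least $c$ at some point of $[0.9,1.1]^r$. On a ball $\mathcal B$ of radius $c$ about that point, the map has a uniformly Lipschitz inverse. Within $\mathcal B$,

$$|X-X'|\le4\Gamma^{-N}\quad\Longrightarrow\quad|\mathbf J-\mathbf J'|\le C\Gamma^{2r-N-1}.\tag{20}$$

*Counting volume.* By Weyl's inequality, all the vectors $X(\mathbf J)$ lie in a ball of radius $C$. Those within $\Gamma^{-N}$ of $\mathcal V$ can be covered by $C\Gamma^{Nm}$ balls of radius $2\Gamma^{-N}$. By Eq. (20), their preimage in $\mathcal B$ has volume at most

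$$C\Gamma^{Nm+r(2r-N-1)}=C\Gamma^{-r},$$

which tends to zero. Hence $\mathrm{dist}(X,\mathcal V)^2\ge cL^{-N}$ with probability at least $c$. This holds for every $\mathcal V$ and every value of the remaining couplings, and proves Result 3.

## VIII. Discussion

Non-universal statistics of the Imbrie model persist in the thermodynamic limit and extend to arbitrarily small fixed energies. Define $t_{Th}$, generously, as the earliest time beyond which the form factor stays below $L^2t$. For large $L$, Result 1 gives $t_{Th}\ge L^{1/(2a)}$. At the band center, for even $L$, Result 2 gives $t_{Th}\ge(\ln L)^{1/(2a)}$. In both cases $E_{Th}\to0$, so it cannot remain a fixed fraction of the band width as suggested in Ref. [2].

Unfolding at a fixed resolution does not restore universality. By Eq. (3), the number variance exceeds its random matrix value even in windows that are exponentially narrow in $L$. By Eq. (4), removing a fixed number of SVD modes leaves more than the Poisson weight, by a factor $2^L/\mathrm{poly}(L)$. Since all of this holds at every $W$, a non-universal intermediate regime does not by itself identify a non-ergodic extended phase.

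The results also suggest a reason for the observed drift of $\alpha$. Between a fixed time at which Eq. (3) holds and $t_{Th}$, the power spectrum $K_w(t)/t^2$ falls with a mean logarithmic slope of magnitude at least $cL/\ln t_{Th}$. Under the usual heuristic identification of the scree plot with this power spectrum, $\alpha$ can stay bounded only if $t_{Th}$ is exponentially large in $L$.

Our statements are lower bounds on ensemble averages. They do not establish a ramp at later times, and the exponent $a$ is not optimized; hydrodynamics suggests $a=1/2$ in a diffusive chain [9]. Results 1 and 2 use $\max J_i<2$ in the normalization $S=\sigma/2$, and would not cover Eq. (1) with $S$ replaced by Pauli matrices. Result 3 has no such restriction. Extending the band-center bound from powers of $\ln L$ to powers of $L$ remains open.

## Appendix: Two Estimates for Analytic Functions

**Continuation from the real axis.** Let $f$ be analytic for $\mathrm{Re}\,z\ge B\ge1$ with $|f|\le U$. Suppose $|f(\beta)|\le U\beta e^{-D}$ for real $\beta\ge B$, where $D\ge0$. Then

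$$|f(z)|\le3TUe^{-cD/T}\quad\text{in }\Omega.\tag{A1}$$

To see this, apply the two-constants theorem to $f(z)/z$ in each quadrant with corner $B$. The horizontal side has harmonic measure $1-\frac2\pi|\arg(z-B)|\ge c/T$, and $|z|\le3T$.

**Point values and averages.** Let $f$ be entire with values in a Hilbert space. Suppose $\|f(x)\|\le e^\Lambda$ for $|x|\le R$, where $R\ge10$ and $\Lambda\ge0$. Put $N=\lceil\Lambda/\ln(R/5)\rceil$, and let $f_{\rm rms}$ be the root mean square of $\|f\|$ on $[-1,1]$. Then

$$\|f(x)\|\le1+(N+1)\,\zeta^N(f_{\rm rms}+1),\tag{A2}$$

with $\zeta=1$ for $x\in[-1,1]$ and $\zeta=10$ for $x\in[-5,5]$.

By Cauchy's estimates, the Taylor polynomial of degree $N$ is within distance one of $f$ for $|x|\le5$. Expand it in Legendre polynomials $P_j$, which have mean square $1/(2j+1)$ on $[-1,1]$ and obey $|P_j(x)|\le\zeta^j$. The Cauchy-Schwarz inequality and $\sum_{j=0}^N(2j+1)=(N+1)^2$ give Eq. (A2).
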